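\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fK}{\mathfrak K}
\newcommand{\sK}{\mathsf K}
\newcommand{\sh}{\mathsf h}
\newcommand{\sa}{\mathsf a}

\title{Weak exponential metrics from the Gaussian Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
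\noindent Contreras Hip and Zhuang (2025) showed that, for $d\ge 2$ and $\gamma\in(0,\sqrt{2d})$, Liouville first passage percolation on $\R^d$ converges in probability along subsequences to weak $\gamma$-exponential metrics. We give a short proof from the same starting point, the tightness theorem of Ding-Gwynne-Zhuang (2023). A geodesic spends little of its length in any small ball, so by the Gaussian Poincar\'e inequality the fine scales of the field have little effect on distances. This makes the approximating metrics relatively compact in probability, and the axioms then pass to the limit. The proof needs no Markov property, no theory of local metrics and no bi-Lipschitz comparison.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Liouville first passage percolation in $\R^d$}

\textit{Liouville first passage percolation} (LFPP) is the random metric in which Euclidean length is weighted by the exponential of a mollified log-correlated field. In the plane, its scaling limit is the Liouville quantum gravity (LQG) metric. That limit was constructed in three stages: tightness~\cite{DDDF}, verification of a list of axioms for the subsequential limits~\cite{GM-local,DFGPS}, and uniqueness~\cite{GM-unique}. In general dimension, the first stage is due to Ding, Gwynne and Zhuang~\cite{DGZ} and the second to Contreras Hip and Zhuang~\cite{CZ}. This paper gives a simpler proof of the second stage.

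Fix $d\ge2$ and $\xi>0$. The whole-space \textit{log-correlated Gaussian field} (LGF) is the centered Gaussian generalized function on $\R^d$, modulo constants, with covariance kernel $-\log|x-y|$ on test functions of integral zero; see~\cite{LSSW}. We write $h_r(z)$ for its average over $\partial B_r(z)$, and we reserve the letter $h$ for the representative with $h_1(0)=0$. Then
\begin{equation}\label{eq:invariance}
h(r\cdot+z)-h_r(z)\overset{d}{=}h\qquad\mbox{for }r>0,\ z\in\R^d.
\end{equation}

Fix a smooth radial function $\fK:\R^d\to\R$ with $\int\fK^2=1$, supported in $B_\rho(0)$ for some $\rho\ge1$. The mollifier $\sK$ of~\cite{CZ} is given by
\begin{equation}\label{eq:def-K}
\hat\sK(\zeta)=\sqrt{G(|\zeta|)},\qquad G(r):=\int_{|\eta|\ge r}|\hat\fK(\eta)|^2\,d\eta,
\end{equation}
and $\sK_\epsilon:=\epsilon^{-d}\sK(\cdot/\epsilon)$. For a continuous function $\phi$ on $\R^d$, put
\[
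D[\phi](x,y):=\inf_{P:x\to y}\int_0^1e^{\xi\phi(P(t))}|P'(t)|\,dt,
\]
with $P$ ranging over piecewise $C^1$ paths. The LFPP metric of a field $\sh$ is $D^\epsilon_\sh:=D[\sh*\sK_\epsilon]$. For every $\sh$, we normalize it by the median $\sa_\epsilon$ of $D_h^\epsilon(0,e_1)$, where $e_1=(1,0,\dots,0)$.

The tightness theorem concerns a different approximation. Given a white noise $W$ on $\R^d\times(0,\infty)$, let
\begin{equation}\label{eq:white-noise}
\fh_{a,b}(x):=\int_{\R^d}\int_a^b\fK\Big(\frac{x-y}{t}\Big)\,t^{-\frac{d+1}{2}}\,W(dy,dt).
\end{equation}
Let $\lambda_n$ be the median of the $D[\fh_{2^{-n},1}]$-distance from $0$ to $e_1$ along paths in $(-2,2)^d$. The exponent $Q=Q(\xi)$ is defined by $\lambda_n=2^{-(1-\xi Q)n+o(n)}$; see~\cite[Proposition 1.1]{DGZ}. A metric on $\R^d$ is called \textit{continuous} if its topology is the Euclidean one. Spaces of metrics always carry the local uniform topology on $\R^d\times\R^d$.

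\begin{theorem}[{\cite[Theorem 1.2]{DGZ}}]\label{thm:DGZ}
If $Q(\xi)>\sqrt{2d}$, then the laws of $\lambda_n^{-1}D[\fh_{2^{-n},1}]$, $n\ge1$, are tight, and all their subsequential limits are carried by continuous metrics.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:DGZ} is the only result on LFPP that we use. The kernel $\fK$ is taken nonnegative in~\cite{DGZ}, whereas~\cite[Remark 1.1]{CZ} applies the theorem with no condition on the sign. For a kernel $\fK$ that changes sign, Theorem~\ref{thm:main} below therefore rests, here as in~\cite{CZ}, on Theorem~\ref{thm:DGZ} being valid for that kernel. The sign plays no role in our argument, which applies to every pair $(\fK,\xi)$ for which the conclusion of Theorem~\ref{thm:DGZ} holds.
\end{remark}

\subsection{The axioms and the main theorem}

From now on $\gamma\in(0,\sqrt{2d})$, and $\xi$ satisfies $Q(\xi)=\frac d\gamma+\frac\gamma2$. In particular $Q(\xi)>\sqrt{2d}$.

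For a metric $D$, we denote by $\len(P;D)$ the length of a path $P$, and by $D(x,y;U)$ the \textit{internal distance}, the infimum of the lengths of paths from $x$ to $y$ in $U$. We call $D$ a \textit{length metric} if $D=D(\cdot,\cdot;\R^d)$. For a continuous length metric $D$ and a continuous function $f$, let
\begin{equation}\label{eq:weyl}
(e^{\xi f}\cdot D)(x,y):=\inf_{P:x\to y}\int_0^{\len(P;D)}e^{\xi f(P(t))}\,dt,
\end{equation}
with $P$ parametrized by $D$-length. This is again a continuous length metric, and it gives $P$ the length on the right of~\eqref{eq:weyl}. Hence $e^{\xi f'}\cdot(e^{\xi f}\cdot D)=e^{\xi(f+f')}\cdot D$ and $e^{\xi f}\cdot D[\phi]=D[\phi+f]$.

An \textit{LGF plus a (bounded) continuous function} is a random generalized function that can be realized as $\sh=h+f$, where $f$ is a random (bounded) continuous function, coupled with $h$ in any way. Other choices of the additive constant of the LGF are absorbed in $f$. Following~\cite{CZ}, a \textit{weak $\gamma$-exponential metric} is a measurable map $g\mapsto D_g$, from $\mathcal D'(\R^d)$ to continuous metrics on $\R^d$, with the following properties for each LGF plus a continuous function $\sh$.

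\begin{enumerate}[I]
\item\label{ax:length} \textbf{Length space.} $D_\sh$ is a.s.\ a length metric.
\item\label{ax:local} \textbf{Locality.} If $U$ is open and deterministic, then $\sh|_U$ a.s.\ determines $D_\sh(\cdot,\cdot;U)$.
\item\label{ax:weyl} \textbf{Weyl scaling.} With probability one, $D_{\sh+f}=e^{\xi f}\cdot D_\sh$ for all continuous $f$.
\item\label{ax:translation} \textbf{Translation invariance.} If $z\in\R^d$, then a.s.\ $D_{\sh(\cdot+z)}=D_\sh(\cdot+z,\cdot+z)$.
\item\label{ax:tight} \textbf{Tightness across scales.} For some deterministic constants $\mathfrak c_r>0$ and every $R<\infty$, the laws of $\mathfrak c_r^{-1}e^{-\xi\sh_r(0)}D_\sh(r\cdot,r\cdot)$, $0<r<R$, are tight, and their subsequential limits are carried by continuous metrics. If $\sh$ is an LGF plus a bounded continuous function, then $R=\infty$ is allowed.
\end{enumerate}

We prove the following result, which is~\cite[Theorem 1.3]{CZ}.

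\begin{theorem}\label{thm:main}
Let $\gamma\in(0,\sqrt{2d})$. Given any sequence of positive numbers tending to $0$, there are a subsequence $(\epsilon_n)$ and a weak $\gamma$-exponential metric $g\mapsto D_g$ such that, for every LGF plus a bounded continuous function $\sh$,
\[
\sa_{\epsilon_n}^{-1}D_\sh^{\epsilon_n}\longrightarrow D_\sh\qquad\mbox{almost surely, and hence in probability.}
\]
\end{theorem}

\subsection{Proof strategy}

The difficulty is that a limit in law of functions of $h$ need not be a function of $h$. The proof in~\cite{CZ}, like the planar proofs in~\cite{GM-local,DFGPS,Pfeffer}, takes a limit in law and then excludes extra randomness. It shows that the limit is a local metric, using the Markov property of the LGF. It proves near-independence of the LGF across shells, and deduces that two conditionally independent copies of the limit are bi-Lipschitz equivalent. Finally, it applies the Efron-Stein inequality to the internal metrics of small boxes.

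We replace these steps by one variance estimate for LFPP itself. The gradient of a log-distance with respect to the field is $\xi\mu$, where $\mu$ is the normalized length measure of a geodesic. By the Gaussian Poincar\'e inequality, the variance caused by the scales below $\delta$ is at most
\[
\xi^2\,\E\int_0^\delta\sup_x\mu(B_{2\rho t}(x))\,\frac{dt}{t}.
\]
A geodesic can bypass a ball by following its boundary, and this forces the supremum to decay like a power of $t$, uniformly in $\epsilon$. So, up to a small error, a log-distance is a uniformly Lipschitz function of the smooth field formed by the scales above $\delta$. The Arzel\`a-Ascoli theorem now gives a subsequence converging on the original probability space. Its limit is automatically a function of $h$, and Axioms~\ref{ax:length}--\ref{ax:translation} follow by deterministic arguments.

Several ingredients come from earlier work. Variance bounds based on the spreading of a geodesic's weight are central to the planar tightness proofs~\cite{DD,DDDF}, and the Efron-Stein argument of~\cite{GM-local} also exploits this spreading. The formula for the gradient is familiar in first passage percolation; for the planar LQG metric, see Cai~\cite{Cai}. Compactness criteria for Gaussian functionals in terms of their gradients go back to Da Prato, Malliavin and Nualart~\cite{DMN}. Comparing distances around and across many concentric shells is a standard technique for LQG~\cite{GM-local,DG}, and our iteration is the hole-filling trick of Widman~\cite{Widman}. The covariance identity in Lemma~\ref{lem:covariance}, the truncation of the mollifier, the passage of Weyl scaling to the limit and the argument for Axiom~\ref{ax:tight} are adapted from~\cite{CZ,DFGPS}, and are proved here. The new point is to use the variance bound to obtain compactness in probability before taking any limit.

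Section~\ref{sec:field} contains the facts about the field that we need, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\subsection{Basic notation}

\subsubsection*{Euclidean space}

Balls $B_r(x)$ are open, $B_r:=B_r(0)$, and $A_{r,R}(x):=\{y:r<|y-x|<R\}$. We write $V\Subset U$ if $\overline V$ is a compact subset of $U$. We use the convention $\hat f(\zeta)=\int e^{-2\pi ix\cdot\zeta}f(x)\,dx$. Constants $C,c>0$ may change from line to line and never depend on $\epsilon$, which we take in $(0,1]$.

\subsubsection*{Metrics}

For $R>0$ and $\delta\in(0,1]$, let
\[
\omega_R(\delta;D):=\sup_{|x|\le R,\ |x-y|\le\delta}D(x,y),\qquad
\ell_R(\delta;D):=\inf_{|x|\le R,\ |x-y|=\delta}D(x,y).
\]
We omit $D$ when it is clear. We will often use that
\begin{equation}\label{eq:confine}
\mbox{a path started at $x\in\overline{B_R}$ with length less than $\ell_R(\delta)$ stays in $B_\delta(x)$.}
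\end{equation}

\section{Properties of the field and its approximations}\label{sec:field}

In Section~\ref{subsec:kernel}, we check that $h*\sK_\epsilon$ is well defined and that the mollifier can be truncated. In Section~\ref{subsec:white-noise}, we relate $h*\sK_\epsilon$ to the white noise.

\subsection{The mollifier and its truncation}\label{subsec:kernel}

\begin{lemma}\label{lem:kernel}
The function $\sK$ is smooth, $\int\sK=1$, $0<\hat\sK\le1$, and $|\partial^\alpha\sK(x)|\le C_\alpha(1+|x|)^{-d-1-|\alpha|}$ for every multi-index $\alpha$.
\end{lemma}

\begin{proof}
The function $G$ decreases from $G(0)=1$, decays faster than any power, and has bounded derivatives of all orders. It is positive because $\hat\fK$ is analytic. The Landau-Kolmogorov inequality on a half-line reads $\|u^{(k)}\|_\infty\le C_m\|u\|_\infty^{1-k/m}\|u^{(m)}\|_\infty^{k/m}$ for $0<k<m$. On $[r,\infty)$ it gives $|G^{(k)}(r)|\le C_mG(r)^{1-k/m}$. The $k$th derivative of $\sqrt G$ is a combination of terms $G^{1/2-p}G^{(k_1)}\cdots G^{(k_p)}$ with $\sum k_i=k$, so taking $m=4k$ shows that it is $O(G^{1/4})$. Thus $\hat\sK$ and all its derivatives decay rapidly at infinity.

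Next, $G(|\zeta|)=1-|\zeta|^du(\zeta)$, where $u(\zeta)=|\mathbb S^{d-1}|\int_0^1t^{d-1}|\hat\fK(t\zeta)|^2dt$ is smooth. Hence $|\partial^\beta(\hat\sK-1)|\le C_\beta|\zeta|^{d-|\beta|}$ for $0<|\zeta|\le1$. The derivatives of $\zeta^\alpha\hat\sK$ of order at most $d+|\alpha|$ are therefore bounded, and those of order $d+1+|\alpha|$ are $O(|\zeta|^{-1})$. Since $d\ge2$, they are all integrable and are also the distributional derivatives. Fourier inversion finishes the proof.
\end{proof}

For a smooth function $\varphi$, put $\|\varphi\|_*:=\sup_x(1+|x|)^{d+1}(|\varphi(x)|+|\nabla\varphi(x)|)$. Fix $\theta\in C_c^\infty(B_d)$ whose $\mathbb Z^d$-translates sum to $1$; note that $\int\theta=1$. The LGF is locally in $H^{-1}$, and~\eqref{eq:invariance} gives
\[
\E\|h\|^2_{H^{-1}(B_d(z))}\le C+C\Var h_1(z)\le C\log(2+|z|).
\]
So if $\|\varphi\|_*<\infty$, then the series $(h,\varphi):=\sum_{z\in\mathbb Z^d}(h,\theta(\cdot-z)\varphi)$ converges a.s.\ and in $L^2$, and
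\begin{equation}\label{eq:pairing}
|(h,\varphi)|\le M\|\varphi\|_*,\qquad M:=C\sum_{z\in\mathbb Z^d}(1+|z|)^{-d-1}\|h\|_{H^{-1}(B_d(z))}<\infty\quad\mbox{a.s.}
\end{equation}
By Lemma~\ref{lem:kernel}, this defines $h*\sK_\epsilon$ as a continuous Gaussian field.

Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and define the truncated mollifier
\[
\bar\sK_\epsilon:=\chi(\cdot/\tau)\,\sK_\epsilon,\qquad\tau:=\epsilon^{1/(d+3)}.
\]

\begin{lemma}\label{lem:truncate}
The following limits hold locally uniformly as $\epsilon\to0$. Almost surely, $h*\sK_\epsilon-h*\bar\sK_\epsilon\to0$. For every continuous $f$, we have $f*\bar\sK_\epsilon\to f$. If moreover $\int|f(x)|(1+|x|)^{-d-1}dx<\infty$, then $f*\sK_\epsilon\to f$.
\end{lemma}

\begin{proof}
The function $k=\sK_\epsilon-\bar\sK_\epsilon$ vanishes on $B_\tau$, and $|k|+|\nabla k|\le C\epsilon\tau^{-1}|x|^{-d-1}$ by Lemma~\ref{lem:kernel}. Thus $\|k(x-\cdot)\|_*\le C_R\,\epsilon\tau^{-d-2}=C_R\,\tau$ for $|x|\le R$, and~\eqref{eq:pairing} gives the first limit. The second holds because $\bar\sK_\epsilon$ is bounded in $L^1$, has shrinking support, and has integral tending to $1$. The third follows from the second and the bound on $k$.
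\end{proof}

\subsection{The white-noise decomposition}\label{subsec:white-noise}

For $0<a<b<\infty$, the field $\fh_{a,b}$ is smooth and stationary, and $\fh_{a,b}(r\cdot)\overset d=\fh_{a/r,b/r}$. Its value at $x$ uses only the noise in $B_{\rho b}(x)\times(a,b)$. We put $\fh_{a,b}=0$ if $a\ge b$, and we view $\fh_{0,b}$ as a generalized function. To define $\fh_{1,\infty}$, subtract from the integrand in~\eqref{eq:white-noise} its value at $x=0$. This gives a smooth field with stationary increments and variance $O(\log(2+|x|))$. For $0\le a<1$, let $\fh_{a,\infty}:=\fh_{a,1}+\fh_{1,\infty}$, and write $\fh:=\fh_{0,\infty}$.

If $H$ is $\fh_{1,\infty}$ or one of the fields $\fh_{a,b}$ with $1\le a\le b\le8$, then $H$ and each of its derivatives have locally bounded variance, uniformly in the choice of $H$. The Sobolev embedding and the Borell-TIS inequality~\cite[Theorem 2.1.1]{AT} give
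\begin{equation}\label{eq:smooth}
\E\exp\|H\|_{C^1(B_R)}\le C_R.
\end{equation}

The first part of the next lemma is~\cite[Proposition 1.10]{CZ}, which extends a computation in~\cite{CG}.

\begin{lemma}\label{lem:covariance}
Modulo additive constants, $\fh\overset d=h$ and $\fh_{\epsilon,\infty}\overset d=h*\sK_\epsilon$. Moreover, for every $\delta\in(0,1]$ and every deterministic probability measure $\mu$ on $\overline{B_R}$,
\begin{equation}\label{eq:energy}
\Var\int\fh_{0,\delta}*\sK_\epsilon\,d\mu\le\int_0^\delta\sup_{|x|\le R}\mu(B_{2\rho t}(x))\,\frac{dt}t.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\varphi\|_*<\infty$, with $\int\varphi=0$ if $b=\infty$. By Plancherel's theorem,
\[
\Var(\fh_{a,b},\varphi)=\int|\hat\varphi(\zeta)|^2\int_a^bt^{d-1}|\hat\fK(t\zeta)|^2\,dt\,d\zeta
=\int|\hat\varphi(\zeta)|^2\,\frac{G(a|\zeta|)-G(b|\zeta|)}{|\mathbb S^{d-1}|\,|\zeta|^d}\,d\zeta.
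\]
For $(a,b)=(0,\infty)$ the numerator is $1$, and the fraction is the Fourier transform of $-\log|x|$ away from the origin. For $(a,b)=(\epsilon,\infty)$ the numerator is $|\hat\sK_\epsilon(\zeta)|^2$. This proves the two identities in law. Since $|\hat\sK_\epsilon|\le1$, the left side of~\eqref{eq:energy} is at most
\[
\int|\hat\mu(\zeta)|^2\int_0^\delta t^{d-1}|\hat\fK(t\zeta)|^2\,dt\,d\zeta=\int_0^\delta\iint(\fK*\fK)\Big(\frac{x-y}t\Big)\,\mu(dx)\,\mu(dy)\,\frac{dt}t.
\]
Finally, $\fK*\fK$ vanishes outside $B_{2\rho}$, and $|\fK*\fK|\le1$ by the Cauchy-Schwarz inequality.
\end{proof}

\section{Weak exponential metrics: proof of Theorem~\ref{thm:main}}\label{sec:proof}

Section~\ref{subsec:tight} transfers Theorem~\ref{thm:DGZ} to $D_h^\epsilon$. The main argument is in Sections~\ref{subsec:spread} and~\ref{subsec:compact}, which produce an almost surely convergent subsequence. Section~\ref{subsec:weyl} contains a deterministic lemma, and Section~\ref{subsec:conclusion} checks the axioms.

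\subsection{Consequences of tightness}\label{subsec:tight}

Call a family of random continuous length metrics \textit{regular} if its laws are tight and all their limits are carried by continuous metrics. Equivalently, for every $R$,
\begin{equation}\label{eq:regular}
\begin{aligned}
&\mbox{$\omega_R(\delta)\to0$ in probability as $\delta\to0$, uniformly over the family, and}\\
&\mbox{for each $\delta\in(0,1]$, the random variables $1/\ell_R(\delta)$ are tight.}
\end{aligned}
\end{equation}
Indeed, the first condition is the Arzel\`a-Ascoli criterion for tightness. Given the first, the second says that $\ell_R(\delta)>0$ a.s.\ for every limit $D$. This is equivalent to $D$ being a continuous metric, because $D$ inherits from~\eqref{eq:confine} the bound $D(x,y)\ge\ell_R(\delta)$ for $|x|\le R$ and $|x-y|\ge\delta$.

\begin{lemma}\label{lem:stable}
Let $\{D_i\}$ be regular, and let $f_i$ be random continuous functions such that $\{\sup_{B_R}|f_i|\}$ is tight for each $R$. Then $\{e^{\xi f_i}\cdot D_i\}$ is regular.
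\end{lemma}

\begin{proof}
Let $b=\xi\sup_{B_{R+1}}|f_i|$. Then $\ell_R(\delta;e^{\xi f_i}\cdot D_i)\ge e^{-b}\ell_R(\delta;D_i)$. By~\eqref{eq:confine}, we also have $\omega_R(\delta;e^{\xi f_i}\cdot D_i)\le e^b\omega_R(\delta;D_i)$ as soon as $\omega_R(\delta;D_i)<\ell_R(1;D_i)$. So~\eqref{eq:regular} is preserved.
\end{proof}

Let $h^r:=h(r\cdot)-h_r(0)$, which has the law of $h$. A change of variables gives
\begin{equation}\label{eq:scaling}
D_h^\epsilon(r\cdot,r\cdot)=re^{\xi h_r(0)}D_{h^r}^{\epsilon/r}.
\end{equation}

\begin{lemma}\label{lem:regular}
There are constants $\lambda(\epsilon)$ such that $\{\lambda(\epsilon)^{-1}D[\fh_{\epsilon,1}]\}_{\epsilon\in(0,1]}$ is regular. The family $\{\sa_\epsilon^{-1}D_h^\epsilon\}_{\epsilon\in(0,1]}$ is also regular, and
\begin{equation}\label{eq:proper}
\sa_\epsilon^{-1}D_h^\epsilon(0,\partial B_R)\to\infty\quad\mbox{in probability as $R\to\infty$, uniformly in $\epsilon$.}
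\end{equation}
\end{lemma}

\begin{proof}
Write $\epsilon=r2^{-n}$ with $r\in(1,2]$ and $n\ge1$, and put $\lambda(\epsilon)=\lambda_n$. Since $\fh_{\epsilon,r}(r\cdot)\overset d=\fh_{2^{-n},1}$, Theorem~\ref{thm:DGZ} shows that the family $\lambda(\epsilon)^{-1}D[\phi_\epsilon]$ is regular for $\phi_\epsilon=\fh_{\epsilon,r}$. We replace $\phi_\epsilon$ successively by
\[
\fh_{\epsilon,1},\qquad\fh_{\epsilon,\infty}-(\fh_{\epsilon,\infty},\theta),\qquad h*\sK_\epsilon-(h*\sK_\epsilon,\theta),\qquad h*\sK_\epsilon.
\]
The third replacement does not change the law, by Lemma~\ref{lem:covariance}. The other three preserve regularity by Lemma~\ref{lem:stable}. Here we use~\eqref{eq:smooth}, the bound $\Var(\fh_{\epsilon,\infty},\theta)\le\Var(\fh,\theta)<\infty$, and the bound $|(h*\sK_\epsilon,\theta)|\le M\|\sK_\epsilon*\theta\|_*\le CM$. Hence $\{\lambda(\epsilon)^{-1}D_h^\epsilon\}$ is regular. In particular, the medians $\sa_\epsilon/\lambda(\epsilon)$ are bounded away from $0$ and $\infty$, so $\{\sa_\epsilon^{-1}D_h^\epsilon\}$ is regular.

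For $R\ge1$, \eqref{eq:scaling} gives
\[
\frac{D_h^\epsilon(0,\partial B_R)}{D_h^\epsilon(0,e_1)}\overset d=\frac{D_h^{\epsilon/R}(0,\partial B_1)}{D_h^{\epsilon/R}(0,e_1/R)}\ge\frac{\ell_1(1;D_h^{\epsilon/R})}{\omega_1(1/R;D_h^{\epsilon/R})}.
\]
Together with~\eqref{eq:regular}, this proves~\eqref{eq:proper}.
\end{proof}

\subsection{Geodesics spend little length in small balls}\label{subsec:spread}

Fix $R>0$ and two disjoint closed balls $S,S'\subset B_R$ of positive radii. Put
\[
T:=S'\cup\partial B_R,\qquad\Phi(\phi):=\log D[\phi](S,T).
\]
A path from $S$ meets $T$ before it leaves $\overline{B_R}$. So $\Phi$ is a function of $\phi|_{\overline{B_R}}$, and it is $\xi$-Lipschitz for the supremum norm. By compactness there is a shortest path from $S$ to $T$, and it lies in $\overline{B_R}$. Let $P:[0,L]\to\overline{B_R}$ be any such path, parametrized by $D[\phi]$-length. We call the image under $P$ of the uniform probability measure on $[0,L]$ a \textit{geodesic measure} of $\phi$.

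Set $r_k:=8^{-k}$ and $s_k:=\rho r_k$. In this subsection and the next, constants may depend on $S,S',R$.

\begin{prop}\label{prop:spread}
There are Borel maps $\Theta_n:C(\R^d)\to[0,1]$, $n\ge1$, unchanged when a constant is added to the argument, such that
\begin{equation}\label{eq:spread}
\sup_{|x|\le R}\mu(B_{2s_n}(x))\le\Theta_n(\phi)\quad\mbox{for every $\phi$ and every geodesic measure $\mu$ of $\phi$,}
\end{equation}
and $\E\,\Theta_n(h*\sK_\epsilon)\le Ce^{-cn}$ for all $n$ and $\epsilon$.
\end{prop}

\begin{proof}
For $z\in\R^d$ and $k\ge0$, consider the ratio
\[
\Lambda_k^z(\phi):=\frac{\sup_{u,v\in\partial B_{3s_k}(z)}D[\phi]\big(u,v;A_{2s_k,4s_k}(z)\big)}{D[\phi]\big(\partial B_{3s_k}(z),\partial B_{4s_k}(z)\big)}.
\]
It depends only on the restriction of $\phi$ to $A_{2s_k,4s_k}(z)$. Adding to $\phi$ a function whose oscillation on this shell is $O$ changes the ratio by a factor of at most $e^{\xi O}$.

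\medskip\noindent\textbf{Step 1: Filling the hole.}
Choose $k_0\ge1$ so that $8s_{k_0}$ is smaller than the radii of $S$ and $S'$ and than the Euclidean distance from $S$ to $T$. Let $k\ge k_0$, $B=B_{3s_k}(z)$ and $B'=B_{4s_k}(z)$. Write $D=D[\phi]$, and let $P:[0,L]\to\overline{B_R}$ be a shortest path with geodesic measure $\mu$.

Suppose that $P$ meets $B$, and let $t_1$ and $t_2$ be its first and last times in $\overline B$. Then $D(S,\partial B)\le t_1$. This is clear if $t_1>0$. If $t_1=0$, then $S$ meets $\partial B$, since it is connected, meets $\overline B$, and is too large to fit in $B$. In the same way $D(\partial B,T)\le L-t_2$. As $L=D(S,T)$, the triangle inequality gives
\[
L\,\mu(B)\le t_2-t_1\le\sup_{u,v\in\partial B}D(u,v).
\]
The path $P$ is too large to fit in $B'$, so it crosses $B'\setminus B$, and $L\,\mu(B'\setminus B)\ge D(\partial B,\partial B')$. Therefore $\mu(B)\le\Lambda_k^z\,(\mu(B')-\mu(B))$. This also holds if $P$ misses $B$. Since $4s_k\le3s_{k-1}$, we obtain
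\[
\mu(B_{3s_k}(z))\le\frac{\Lambda_k^z}{1+\Lambda_k^z}\,\mu(B_{3s_{k-1}}(z)).
\]
Let $\mathcal Z_n$ be an $s_n$-net of $\overline{B_R}$ with at most $C8^{dn}$ points. Iterating proves~\eqref{eq:spread} with
\[
\Theta_n(\phi):=\max_{z\in\mathcal Z_n}\prod_{k=k_0}^n\frac{\Lambda_k^z(\phi)}{1+\Lambda_k^z(\phi)}.
\]

\medskip\noindent\textbf{Step 2: Half of the ratios are bounded.}
We claim that there is a constant $L_*$ such that, for all $z$, $n$ and $\epsilon$,
\begin{equation}\label{eq:half}
\mathbb P\big[\Lambda_k^z(h*\sK_\epsilon)\le L_*\mbox{ for at least $n/2$ values of }k\in\{1,\dots,n\}\big]\ge1-2\cdot8^{-(d+1)n}.
\end{equation}
A union bound over $\mathcal Z_n$ then gives $\E\,\Theta_n(h*\sK_\epsilon)\le C8^{-n}+\big(\frac{L_*}{1+L_*}\big)^{n/2-k_0}$, as required.

By Lemma~\ref{lem:covariance} and~\eqref{eq:invariance}, we may replace $h*\sK_\epsilon$ by $\fh_{\epsilon,\infty}$ and take $z=0$. For each $k$, split this field as
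\[
\fh_{\epsilon,\infty}=\fh_{\epsilon,r_k}+\sum_{j=0}^kH_j,\qquad H_0:=\fh_{1,\infty},\qquad H_j:=\fh_{\max\{\epsilon,r_j\},\,r_{j-1}}\quad(j\ge1).
\]
Let $X_k:=\Lambda_k^0(\fh_{\epsilon,r_k})$, and let $O_k$ be the oscillation of $\sum_{j\le k}H_j$ on $B_{4s_k}$. Then $\Lambda_k^0(\fh_{\epsilon,\infty})\le e^{\xi O_k}X_k$.

The variables $X_k$ are independent, because they use the noise above the disjoint shells $A_{s_k,5s_k}(0)$. They are also tight, uniformly in $k$ and $\epsilon$. Indeed, $X_k$ has the law of $\Lambda_0^0(\fh_{\epsilon',1})$ with $\epsilon'=\min\{1,\epsilon/r_k\}$. Any two points of $\partial B_{3\rho}$ are joined by a chain of at most $N(\delta)$ steps of size at most $\delta$ on this sphere. By~\eqref{eq:confine}, we have $\Lambda_0^0\le N(\delta)$ on the event $\{\omega_{3\rho}(\delta)<\ell_{3\rho}(1)\}$. By Lemma~\ref{lem:regular}, the probability of this event tends to $1$ as $\delta\to0$, uniformly in $\epsilon'$. So for a large constant $L_1$,
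\[
\mathbb P\big[X_k>L_1\mbox{ for at least $n/4$ values of }k\le n\big]\le2^n\Big(\sup_k\mathbb P[X_k>L_1]\Big)^{n/4}\le8^{-(d+1)n}.
\]

The variables $Y_j:=r_j\sup_{B_{4s_j}}|\nabla H_j|$ are independent, and $\E e^{Y_j}\le C$ by scaling and~\eqref{eq:smooth}. We have $O_k\le8\rho\sum_{j\le k}8^{j-k}Y_j$, and hence $\sum_{k=1}^nO_k\le10\rho\sum_{j=0}^nY_j$. So for a large constant $L_2$,
\[
\mathbb P\big[O_k>L_2\mbox{ for at least $n/4$ values of }k\le n\big]\le C^{n+1}e^{-L_2n/(40\rho)}\le8^{-(d+1)n}.
\]
The last two displays prove~\eqref{eq:half} with $L_*=e^{\xi L_2}L_1$.
\end{proof}

\subsection{Compactness in probability}\label{subsec:compact}

\begin{prop}\label{prop:compact}
Every sequence $\epsilon_n\to0$ has a subsequence along which $\sa_{\epsilon_n}^{-1}D_h^{\epsilon_n}$ converges almost surely in the local uniform topology.
\end{prop}

This statement depends only on the law of $h$. By Lemma~\ref{lem:covariance}, we may therefore assume that $\fh=h+Z$ for a random constant $Z$. With $S$, $T$ and $\Phi$ as above, let
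\[
F_\epsilon:=\Phi(\fh*\sK_\epsilon)-\log\sa_\epsilon=\xi Z+\log\big(\sa_\epsilon^{-1}D_h^\epsilon(S,T)\big).
\]
These random variables are tight by Lemma~\ref{lem:regular}. The next lemma shows that they are nearly determined by the coarse scales.

\begin{lemma}\label{lem:variance}
For all $m\ge1$ and all $\epsilon$, we have $\E\big[(F_\epsilon-\E[F_\epsilon\mid\fh_{r_m,\infty}])^2\big]\le Ce^{-cm}$.
\end{lemma}

\begin{proof}
Write $\fh*\sK_\epsilon=\phi_\epsilon+\psi_\epsilon$, where $\phi_\epsilon:=\fh_{r_m,\infty}*\sK_\epsilon$ and $\psi_\epsilon:=\fh_{0,r_m}*\sK_\epsilon$. The field $\psi_\epsilon$ is continuous, centered Gaussian, and independent of $\fh_{r_m,\infty}$. On $\overline{B_R}$ it has an a.s.\ uniformly convergent expansion $\psi_\epsilon=\sum_j\alpha_jf_j$, with deterministic continuous functions $f_j$ and independent standard Gaussians $\alpha_j$~\cite[Section 3.1]{AT}.

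Condition on $\fh_{r_m,\infty}$. Then $F_\epsilon$ is a square-integrable function of $(\alpha_j)$. It is Lipschitz in each coordinate, so a.s.\ all the partial derivatives $\partial_jF_\epsilon$ exist. The Gaussian Poincar\'e inequality gives
\[
\Var(F_\epsilon\mid\fh_{r_m,\infty})\le\E\Big[\sum_j(\partial_jF_\epsilon)^2\,\Big|\,\fh_{r_m,\infty}\Big].
\]
(For finitely many coordinates, see~\cite[Theorem 3.20]{BLM}. The countable case follows by averaging over all but finitely many coordinates and using martingale convergence.)

Let $\mu$ be any geodesic measure of $\phi=\fh*\sK_\epsilon$. Using its path as a competitor for the field $\phi+tf_j$, we get
\[
\Phi(\phi+tf_j)\le\Phi(\phi)+\log\int e^{\xi tf_j}\,d\mu\qquad\mbox{for all }t\in\R,
\]
with equality at $t=0$. So $\partial_jF_\epsilon=\xi\int f_j\,d\mu$ whenever this derivative exists. For every probability measure $\nu$ on $\overline{B_R}$, the sum $\sum_j(\int f_j\,d\nu)^2$ is the variance of $\int\psi_\epsilon\,d\nu$, and so it obeys the bound~\eqref{eq:energy} with $\delta=r_m$. Apply this deterministic inequality to $\nu=\mu$ and use~\eqref{eq:spread}. Almost surely,
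\[
\sum_j(\partial_jF_\epsilon)^2\le\xi^2\int_0^{r_m}\sup_{|x|\le R}\mu(B_{2\rho t}(x))\,\frac{dt}t\le\xi^2\log8\sum_{n\ge m}\Theta_n(h*\sK_\epsilon).
\]
By Proposition~\ref{prop:spread}, the expectation of the right side is at most $Ce^{-cm}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Let $L^0$ be the complete metric space of real random variables under convergence in probability. A sequence in $L^0$ that can be approximated uniformly by relatively compact sequences is totally bounded, and hence relatively compact. Write $D_n:=\sa_{\epsilon_n}^{-1}D_h^{\epsilon_n}$.

\medskip\noindent\textbf{Step 1: Distances between sets.}
Fix $m$. In the notation of the previous proof,
\[
\E[F_{\epsilon_n}\mid\fh_{r_m,\infty}]=\Gamma_n(\phi_{\epsilon_n}),\qquad\mbox{where}\quad\Gamma_n(\phi):=\E\,\Phi(\phi+\psi_{\epsilon_n})-\log\sa_{\epsilon_n}.
\]
The $\Gamma_n$ are deterministic $\xi$-Lipschitz functions on the separable space $C(\overline{B_R})$. Since the variance of $\fh_{r_m,\infty}$ grows logarithmically, Lemma~\ref{lem:truncate} shows that $\phi_{\epsilon_n}\to\fh_{r_m,\infty}$ a.s.\ in this space. The variables $\Gamma_n(\phi_{\epsilon_n})$ are tight, by Lemma~\ref{lem:variance} and the tightness of $F_{\epsilon_n}$. So the numbers $\Gamma_n(0)$ are bounded.

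By the Arzel\`a-Ascoli theorem, every subsequence of $(\Gamma_n)$ has a further subsequence that converges pointwise. Along it, $\Gamma_n(\phi_{\epsilon_n})$ converges a.s. Thus $(\Gamma_n(\phi_{\epsilon_n}))_n$ is relatively compact in $L^0$. Letting $m\to\infty$ in Lemma~\ref{lem:variance}, we see that $(F_{\epsilon_n})_n$ is relatively compact too, and hence so is $(D_n(S,T))_n$.

\medskip\noindent\textbf{Step 2: The whole metric.}
For $x\ne y$, take $S=\overline{B_\delta(x)}$ and $S'=\overline{B_\delta(y)}$. By~\eqref{eq:regular} and~\eqref{eq:proper},
\[
D_n(S,T)=\min\{D_n(S,S'),D_n(S,\partial B_R)\}
\]
approximates $D_n(x,y)$ in probability as $\delta\to0$ and $R\to\infty$, uniformly in $n$. So $(D_n(x,y))_n$ is relatively compact in $L^0$. Choose a diagonal subsequence along which it converges for all $x,y\in\mathbb Q^d$. By the first condition in~\eqref{eq:regular}, $D_n$ is then Cauchy in probability for the local uniform topology. A further subsequence converges a.s.
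\end{proof}

\subsection{Weyl scaling and internal metrics in the limit}\label{subsec:weyl}

The following deterministic lemma is a variant of~\cite[Lemma 2.12]{DFGPS}. An \textit{exhaustion} of an open set $U$ is a sequence of open sets $V_1\Subset V_2\Subset\cdots$ with union $U$.

\begin{lemma}\label{lem:weyl}
For $n\in\mathbb N\cup\{\infty\}$, let $D_n$ be a continuous length metric, let $f_n$ be a continuous function, and put $D_n':=e^{\xi f_n}\cdot D_n$. Suppose that $D_n\to D_\infty$ and $f_n\to f_\infty$ locally uniformly. Then for every open set $U$, every exhaustion $(V_j)$ of $U$, and all $x,y\in U$,
\[
D_\infty'(x,y;U)=\lim_{j\to\infty}\limsup_{n\to\infty}D_n'(x,y;V_j)=\lim_{j\to\infty}\liminf_{n\to\infty}D_n'(x,y;V_j).
\]
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$, an index $j$ with $x,y\in V_j$, and $R$ with $V_j\subset B_R$. Choose $s\in(0,1)$, then $\delta\in(0,s)$, and then $n_0$, so that for all $n_0\le n,m\le\infty$ and all $u\in V_j$:
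\begin{enumerate}[(i)]
\item $B_s(u)\subset V_{j+1}$, and $\xi|f_n-f_\infty(u)|\le\eta$ on $B_s(u)$;
\item $\omega_R(\delta;D_n)<\min\{\eta,\ell_R(s;D_n)\}$;
\item $D_n(u,v)\le e^\eta D_m(u,v)$ whenever $|u-v|=\delta$.
\end{enumerate}
By (i), (ii) and~\eqref{eq:confine}, we have $D_n'(u,v;V_{j+1})\le e^{\xi f_\infty(u)+\eta}D_n(u,v)$ for $u\in V_j$ and $|u-v|\le\delta$.

Take a path from $x$ to $y$ in $V_j$. Let $u_0=x$, and let $u_{i+1}$ be the first point of the path after $u_i$ at Euclidean distance $\delta$ from $u_i$. This stops after finitely many steps, at a point within $\delta$ of $y$. By (i), the piece from $u_i$ to $u_{i+1}$ has $D_m'$-length at least $e^{\xi f_\infty(u_i)-\eta}D_m(u_i,u_{i+1})$. Sum over $i$ using (iii), bound the last piece by (ii), and take the infimum over paths. This gives
\[
D_n'(x,y;V_{j+1})\le e^{3\eta}D_m'(x,y;V_j)+\eta\exp\Big(1+\xi\sup_{V_j}f_\infty\Big).
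\]
We use this once with $n=\infty$ and once with $m=\infty$, and let $\eta\to0$. For all large $j$, we find
\[
D_\infty'(x,y;V_{j+1})\le\liminf_{n\to\infty}D_n'(x,y;V_j)\le\limsup_{n\to\infty}D_n'(x,y;V_j)\le D_\infty'(x,y;V_{j-1}).
\]
Every path in $U$ lies in some $V_j$, so both ends tend to $D_\infty'(x,y;U)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:conclusion}

By Proposition~\ref{prop:compact}, we can choose the subsequence $(\epsilon_n)$ so that $D_n:=\sa_{\epsilon_n}^{-1}D_h^{\epsilon_n}$ converges a.s.\ to a limit $D$.

\medskip\noindent\textbf{Step 1: The limit is a continuous length metric.}
By Lemma~\ref{lem:regular}, $D$ is a.s.\ a continuous metric, and $D(0,\partial B_R)=\lim_nD_n(0,\partial B_R)$ a.s.\ increases to $\infty$ with $R$. So closed $D$-balls are compact, and $D$ is complete. Given $x$ and $y$, choose points $z_n$ whose $D_n$-distances to $x$ and to $y$ are at most $\frac12D_n(x,y)+\frac1n$. Then $D_n(0,z_n)$ is bounded. Hence $(z_n)$ is bounded, and any of its limit points is a $D$-midpoint of $x$ and $y$. A complete metric with midpoints is a length metric~\cite[Theorem 2.4.16]{BBI}.

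In Steps 2--4 we work on the event, of probability one and depending only on $h$, on which these conclusions and the first limit in Lemma~\ref{lem:truncate} hold.

\medskip\noindent\textbf{Step 2: Definition of the map.}
Since $\bar\sK_\epsilon\in C_c^\infty(\R^d)$, it can be convolved with any $g\in\mathcal D'(\R^d)$. For $U$ open and $x,y\in U$, define
\[
\Delta_g^U(x,y):=\lim_{j\to\infty}\limsup_{n\to\infty}\sa_{\epsilon_n}^{-1}D[g*\bar\sK_{\epsilon_n}](x,y;V_j)\in[0,\infty],
\]
where $(V_j)$ is an exhaustion of $U$. By monotonicity, the limit exists and is the same for all exhaustions. It is a measurable function of $g|_U$, because the support of $\bar\sK_{\epsilon_n}$ shrinks to $\{0\}$.

Let $D_g$ be the continuous metric that agrees with $\Delta_g^{\R^d}$ on $\mathbb Q^d\times\mathbb Q^d$ if there is one, and the Euclidean metric otherwise. The first case is described by countably many conditions on the values at rational pairs: finiteness, the metric axioms, local uniform continuity, and a positive infimum over $\{|x|\le k,\ |x-y|\ge1/k\}$ for each $k\in\mathbb N$. So $g\mapsto D_g$ is measurable.

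Now let $f$ be any continuous function. By Lemma~\ref{lem:truncate}, $(h+f)*\bar\sK_{\epsilon_n}=h*\sK_{\epsilon_n}+f_n$ with $f_n\to f$ locally uniformly. Thus $\sa_{\epsilon_n}^{-1}D[(h+f)*\bar\sK_{\epsilon_n}]=e^{\xi f_n}\cdot D_n$. Lemma~\ref{lem:weyl} gives, simultaneously for all $f$ and $U$,
\begin{equation}\label{eq:identify}
\Delta_{h+f}^U=(e^{\xi f}\cdot D)(\cdot,\cdot;U),\qquad\mbox{and in particular}\qquad D_{h+f}=\Delta_{h+f}^{\R^d}=e^{\xi f}\cdot D.
\end{equation}

\medskip\noindent\textbf{Step 3: Axioms~\ref{ax:length}--\ref{ax:translation}.}
Let $\sh=h+f$, where $f$ is continuous and possibly random. Axioms~\ref{ax:length} and~\ref{ax:weyl} follow from the second identity in~\eqref{eq:identify}. The first identity reads $D_\sh(\cdot,\cdot;U)=\Delta_\sh^U$, which gives Axiom~\ref{ax:local}. By definition, $\Delta_{g(\cdot+z)}^{\R^d}=\Delta_g^{\R^d}(\cdot+z,\cdot+z)$ for all $g$ and $z$. For $g=\sh$ the right side is the continuous metric $D_\sh(\cdot+z,\cdot+z)$, which gives Axiom~\ref{ax:translation}.

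\medskip\noindent\textbf{Step 4: Convergence when $f$ is bounded.}
In this case $f*\sK_{\epsilon_n}\to f$ locally uniformly by Lemma~\ref{lem:truncate}. The metrics
\[
D_n':=\sa_{\epsilon_n}^{-1}D_\sh^{\epsilon_n}=e^{\xi f*\sK_{\epsilon_n}}\cdot D_n
\]
satisfy $e^{-b}D_n\le D_n'\le e^bD_n$, where $b=\xi\|f\|_\infty\|\sK\|_{L^1}$. Fix $x$ and $y$. For every large $j$ we have $D(x,\partial B_j)>e^{2b}D(x,y)$, and so $D_n'(x,y)=D_n'(x,y;B_j)$ for all large $n$. Lemma~\ref{lem:weyl} now shows that $D_n'(x,y)\to(e^{\xi f}\cdot D)(x,y)=D_\sh(x,y)$. The bound $D_n'\le e^bD_n$ makes $(D_n')$ equicontinuous on compact sets, so the convergence is locally uniform.

\medskip\noindent\textbf{Step 5: Axiom~\ref{ax:tight}.}
Fix $r>0$ and put $c_n:=r\sa_{\epsilon_n/r}/\sa_{\epsilon_n}$. By~\eqref{eq:scaling},
\[
c_n^{-1}e^{-\xi h_r(0)}D_n(r\cdot,r\cdot)\overset d=\sa_{\epsilon_n/r}^{-1}D_h^{\epsilon_n/r}.
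\]
In particular, $c_n$ is a median of $e^{-\xi h_r(0)}D_n(0,re_1)$, which converges a.s.\ to a positive finite limit. So $(c_n)$ has a limit point $\mathfrak c_r\in(0,\infty)$. The law of $D^{(r)}:=\mathfrak c_r^{-1}e^{-\xi h_r(0)}D(r\cdot,r\cdot)$ then lies in the closure of the set of laws of $\sa_\epsilon^{-1}D_h^\epsilon$, $\epsilon\in(0,1]$. By Lemma~\ref{lem:regular}, the family $\{D^{(r)}\}_{r>0}$ is regular.

For $\sh=h+f$, let $f_r(0)$ be the average of $f$ over $\partial B_r$. By~\eqref{eq:identify},
\[
\mathfrak c_r^{-1}e^{-\xi\sh_r(0)}D_\sh(r\cdot,r\cdot)=e^{\xi(f(r\cdot)-f_r(0))}\cdot D^{(r)}.
\]
On each ball, the functions $f(r\cdot)-f_r(0)$ are a.s.\ bounded uniformly in $r\in(0,R)$, and uniformly in $r>0$ if $f$ is bounded. Lemma~\ref{lem:stable} gives Axiom~\ref{ax:tight} and completes the proof. \qed

\end{document}
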